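\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ideals of $ax+b$-semigroup C*-algebras]{The ideal structure of $ax+b$-semigroup C*-algebras\\ for arbitrary multiplicative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

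\begin{abstract}
Let $R$ be an integral domain and $M$ any submonoid of $R\setminus\{0\}$; more generally, let $M$ be a cancellative commutative monoid acting on an abelian group $R$ by injective endomorphisms. We determine the lattice of ideals of the left regular C*-algebra of $R\rtimes M$ and, in the countable case, its primitive ideal space together with the Jacobson topology. No independence, freeness or finite index condition is imposed. For Noetherian domains the topology is a quotient topology, and we show that this fails for general domains. As an application, we extend Bruce's explicit description of the primitive ideals for congruence monoids to all orders in number fields and all monoids of residues, invertible or not. We also show that for non-normal subrings of polynomial rings the primitive ideals can form an arbitrarily long finite chain, in contrast with Li's theorem for Krull domains.
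\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical context}
For an integral domain $R$, put $R^\times:=R\setminus\{0\}$. When $R$ is the ring of integers of a number field, the left regular C*-algebra $C_\lambda^*(R\rtimes R^\times)$ was introduced by Cuntz, Deninger, and Laca \cite{CDL}. Echterhoff and Laca \cite{EL} identified its primitive ideal space with the power set of the set of primes of $R$. Li \cite[Theorem~1.2]{Li2} obtained a power set description for every countable Krull domain that has infinitely many height one primes, or a height one prime of infinite index. Bruce \cite[Theorem~7.1]{Bru} kept the ring of integers and replaced $R^\times$ by the monoid of elements whose residue modulo a modulus lies in a given \emph{group}. He again obtained a power set, gave explicit generators for the primitive ideals, and proposed the study of $R\rtimes M$ for general $M\subseteq R^\times$ \cite[Section~1.2]{Bru}. For non-maximal orders, Laca and Sehnem \cite[Section~9]{LS} proved a uniqueness theorem and showed that Li's independence condition always fails. A different C*-algebra attached to an action by endomorphisms, which is of boundary type, is analyzed in \cite{BL}.

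In the three computations of the primitive ideal space just mentioned, every ideal is determined by its intersection with the diagonal. This already fails for $\mathbb Z\rtimes\{1,2,4,\dots\}$, so the general problem involves isotropy in an essential way. Williams \cite{Wil} described the Jacobson topology for actions of abelian groups. Christensen and Neshveyev did so for amenable \'etale groupoids whose isotropy groups are abelian \cite{CN1} or of local polynomial growth \cite{CN2}. These hypotheses do not hold here: the isotropy group $R\rtimes R^*$ has exponential growth whenever $R$ is an order with infinitely many units.

\subsection{Overview of the results}
Let $M$ be a cancellative commutative monoid acting by injective endomorphisms on an abelian group $R$, and put $H:=M^{-1}M$ and $N:=M^{-1}R$. We define a space $Y$ of subsets of $H$ and attach a primitive ideal of $C_\lambda^*(R\rtimes M)$ to each point of
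\[
Z:=Y\times\widehat N\times\widehat H .
\]
Our main result, Theorem~\ref{thm:main}, requires no further hypothesis. It says that every ideal is an intersection of these primitive ideals, that they exhaust the primitive ideal space in the countable case, and it gives a criterion, in terms of characters of $N$ and $H$, for one of them to lie in the closure of a family of others. Corollary~\ref{cor:equal} decides when two of them coincide.

For Noetherian domains, the ideals correspond to the closed subsets of $Z$ that are saturated for an explicit equivalence relation (Theorem~\ref{thm:noeth}). For arbitrary domains, we characterize when the diagonal determines all ideals (Theorem~\ref{thm:diag}). We then work out two families. The first consists of all orders, with all monoids defined by a monoid of residues (Theorem~\ref{thm:orders}); this contains \cite[Theorem~7.1]{Bru}. The second consists of the finite index subrings of polynomial rings (Theorem~\ref{thm:poly}), where the answer need not be a power set.

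\subsection{Outlook}
Our results reduce the ideal structure to the topological dynamics of the abelian group $H$ on $Y\times\widehat N$. Finding the orbit closures for a given $M$ is a separate problem, and it cannot be avoided: when $M$ is a group of units of an order, it is the orbit closure problem for commuting toral automorphisms.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} contains two lemmas on abelian groups. The space $Y$ is introduced in Section~\ref{sec:model} and the representations in Section~\ref{sec:reps}. The main theorem is proved in Section~\ref{sec:main} and specialized to domains in Section~\ref{sec:domains}. The two families are treated in Sections~\ref{sec:orders} and~\ref{sec:poly}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Ideals of C*-algebras are closed and two-sided. For a subgroup $\Lambda$ of a discrete abelian group $\Delta$, we write $\Lambda^\perp\subseteq\widehat\Delta$ for its annihilator. States are extended canonically to multiplier algebras. Whenever we take a limit or a mean of states $\psi_i$, there will be a fixed projection $e$ in the algebra with $\psi_i(e)=1$ eventually. Then $\psi_i(v)=\psi_i(ev)$ for each multiplier $v$, so the limit is a state, and convergence also holds on multipliers.

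\subsection{Two lemmas on abelian groups}
The first lemma is a form of the well-known continuity of the map $\Lambda\mapsto\Lambda^\perp$, cf.\ \cite{Wil}.

\begin{lemma}\label{lem:unif}
Let $\Delta_0\subseteq\Delta$ be discrete abelian groups, $E\subseteq\Delta_0$ a finite set, and $\eps>0$. There is a finite set $D\subseteq\Delta_0$ with the following property. If $\Lambda\subseteq\Delta$ is a subgroup and $\sigma\in\widehat\Delta$ satisfies $|\sigma-1|<1$ on $D\cap\Lambda$, then some $\tau\in\Lambda^\perp$ satisfies $|\sigma-\tau|<\eps$ on $E$.
\end{lemma}
\begin{proof}
Characters of $\Delta_0/(\Delta_0\cap\Lambda)$ extend to $\Delta/\Lambda$, so we may assume $\Delta_0=\Delta$. Choose a continuous $f_0\geq0$ on $\widehat\Delta$ of integral one such that $f:=f_0*f_0^*$ vanishes outside $\{\rho:|\rho-1|<\eps\text{ on }E\}$. Then $f(\rho)=\sum_kc_k\rho(k)$ with $c_k\geq0$, $\sum_k c_k<\infty$, and $c_1=1$. Choose $D\ni1$ with $\sum_{k\notin D}c_k<1$. For $\Lambda$ and $\sigma$ as in the statement,
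\[
\int_{\Lambda^\perp}f(\sigma\bar\tau)\,d\tau=\sum_{k\in\Lambda}c_k\operatorname{Re}\sigma(k)\geq1-\sum_{k\notin D}c_k>0 .
\]
Hence $f(\sigma\bar\tau)\neq0$ for some $\tau\in\Lambda^\perp$.
\end{proof}

The second lemma uses the dual action to compare ideals of an algebra and of a crossed product. This method is classical, see \cite{GL}; we give a proof because we do not assume separability.

\begin{lemma}\label{lem:dual}
Let a discrete abelian group $\Delta$ act on a C*-algebra $\D$. Let $\mathcal S\subseteq\Prim(\D\rtimes\Delta)$ be invariant under the dual action, and let $Q\in\Prim(\D\rtimes\Delta)$.
\begin{enumerate}
\item If $\tau\in\widehat\Delta$ and $Q\subseteq\tau Q$, then $Q=\tau Q$.
\item If $Q\cap\D$ is an intersection of ideals $J\cap\D$ with $J\in\mathcal S$, then $Q$ is an intersection of members of $\mathcal S$.
\item If $Q\cap\D=J\cap\D$ for some $J\in\mathcal S$, then $Q\in\mathcal S$.
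\item If $\D$ is separable, then $Q\cap\D=\bigcap_{k\in\Delta}kQ_0$ for some $Q_0\in\Prim\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): If $a\in\tau Q$, then $\tau^{-n}a\in Q$ for all $n\geq1$. The identity is a cluster point of $(\tau^{-n})_n$ in the compact group $\widehat\Delta$, so $a\in Q$.

For (2) and (3) we use two standard facts. First, a $\widehat\Delta$-invariant ideal is the closed span of its spectral subspaces, so it is generated by its intersection with $\D$. Second, the compact group $\widehat\Delta$ acts jointly continuously on $\Prim(\D\rtimes\Delta)$, so $\widehat\Delta C$ is closed whenever $C$ is closed. Thus, if $J$ is primitive and $J\cap\D\supseteq Q\cap\D$, then $J\supseteq\bigcap_\tau\tau Q$, so $J\in\widehat\Delta\,\overline{\{Q\}}$. That is, $\tau J\supseteq Q$ for some $\tau$.

In (3), this gives $Q\subseteq\tau J\subseteq\tau\tau'Q$ for some $\tau,\tau'$, and $Q=\tau J$ by (1).

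In (2), let $C$ be the closure of $\{J\in\mathcal S:J\supseteq Q\}$. The closed set $\widehat\Delta C$ contains all $J\in\mathcal S$ with $J\cap\D\supseteq Q\cap\D$. Their intersection is an invariant ideal meeting $\D$ in $Q\cap\D$, so it is contained in $Q$. Hence $\tau Q\in C$ for some $\tau$. Then $\tau Q\supseteq Q$, so $Q\in C$ by (1).

(4): Since $Q$ is prime, any two non-empty invariant open subsets of $\Prim(\D/(Q\cap\D))$ meet. This is a second countable Baire space, so it contains a dense orbit.
\end{proof}

\section{The crossed product and the space $Y$}\label{sec:model}

Throughout Sections~\ref{sec:model}--\ref{sec:main}, $M$ is a cancellative commutative monoid acting on an abelian group $R$ by injective endomorphisms. The group of fractions $H$ of $M$ acts on the localization $N=M^{-1}R\supseteq R$. Put
\[
P:=R\rtimes M\subseteq G:=N\rtimes H,\qquad (n,k)(x,h)=(n+kx,kh).
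\]
Then $G=P^{-1}P$. By definition, $C_\lambda^*(P)$ is generated by the isometries $\lambda_p\delta_q=\delta_{pq}$ on $\ell^2(P)$.

\subsection{A full corner}
Give $2^G$ the product topology, and let $X$ be the set of non-empty members of the closure of $\{gP^{-1}:g\in G\}$. The group $G$ acts on $X$ by left translation; we write $x+\xi$ for $(x,1)\xi$. Let $e_g\in C_0(X)$ be the indicator function of $\{\xi:g\in\xi\}$, and put
\[
\A:=C_0(X)\rtimes G .
\]
The canonical unitaries are denoted by $u_g$. We abbreviate $u_n:=u_{(n,1)}$ and $u_k:=u_{(0,k)}$ for $n\in N$ and $k\in H$. The following is due to Li \cite{Li1}; we recall the argument.

\begin{proposition}
The algebra $C_\lambda^*(P)$ is isomorphic to the full corner $e\A e$, where $e:=e_{(0,1)}$.
\end{proposition}
\begin{proof}
Since $G$ is amenable and $P^{-1}$ has dense orbit, the regular representation of $\A$ on $\ell^2(G)$ induced from the point $P^{-1}$ is faithful. It sends $e_g$ to the projection onto $\ell^2(gP)$ and $u_pe$ to $\lambda_p$. The corner is generated by the elements $eu_ge$, because $ee_g=(eu_ge)(eu_ge)^*$, and $eu_{p^{-1}q}e$ is sent to $\lambda_p^*\lambda_q$. It is full because the supports of the translates of $e$ cover $X$.
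\end{proof}

From now on we identify the ideals of $\A$ with those of $C_\lambda^*(P)$.

\subsection{The space $Y$}
For a non-empty set $\omega\subseteq H$, put $L_\omega:=\bigcap_{h\in\omega}hR\subseteq N$. The letter $F$ will always denote a non-empty finite subset of $H$, and
\[
F^\sharp:=\{h\in H:[L_F:L_F\cap hR]<\infty\}.
\]
If $F\subseteq F_1$, then $F^\sharp\subseteq F_1^\sharp$, with equality when $F_1\subseteq F^\sharp$. A pair $(F,F')$ is \emph{admissible} if $F'$ is a finite, possibly empty, subset of $F^\sharp$. The sets
\[
U(F,F'):=\{\omega\subseteq H:F\subseteq\omega,\ F'\cap\omega=\emptyset\},\qquad (F,F')\text{ admissible},
\]
form a base for an $H$-invariant topology on the non-empty subsets of $H$. We define $Y$ to be the closure of $\{aM^{-1}:a\in H\}$ in this topology.

If $R/aR$ is finite for all $a\in M$, then $F^\sharp=H$, so $Y$ carries the product topology and depends only on $M$. In general, $Y$ is not Hausdorff. Indeed,
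\begin{equation}\label{eq:trunc}
\omega\in U(F,F')\quad\Longrightarrow\quad\omega\cap F^\sharp\in U(F,F')\cap\overline{\{\omega\}},
\end{equation}
because $\omega\cap F^\sharp\in U(F_1,F_1')$ forces $F_1\cup F_1'\subseteq F^\sharp$, and hence $\omega\in U(F_1,F_1')$.

We now relate $Y$ to $X$. We have $(b,a)P^{-1}=\{(x,h):h\in aM^{-1},\ x\in b+hR\}$, and each $\xi\in X$ agrees with such a set on any given finite subset of $G$. Therefore each non-empty \emph{slice} $\xi(h):=\{x:(x,h)\in\xi\}$ is a coset of $hR$, and finitely many non-empty slices always have a common element. It follows that, for admissible $(F,F')$, the projection
\[
e_{F,F'}:=\prod_{h\in F}e_{(0,h)}\prod_{h\in F'}\ \prod_{x\in L_F/(L_F\cap hR)}(1-e_{(x,h)})\in C_0(X)
\]
is the indicator function of the $L_F$-invariant compact set
\[
\{\xi\in X:\xi(h)=hR\text{ for }h\in F,\ \xi(h)=\emptyset\text{ for }h\in F'\}.
\]
For non-empty $\omega\subseteq H$, put $\xi_\omega:=\{(x,h):h\in\omega,\ x\in hR\}$. The admissible pairs with $\omega\in U(F,F')$ are directed by inclusion.

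\begin{lemma}\label{lem:conc}
Let $(F_i,F_i')$ be a net of admissible pairs with $\omega\in U(F_i,F_i')$ that eventually contains each such pair. Let $\mu_i$ be an $L_{F_i}$-invariant state on $C_0(X)$ with $\mu_i(e_{F_i,F_i'})=1$. Then $\xi_\omega\in X$, and $\mu_i$ converges to evaluation at $\xi_\omega$.
\end{lemma}
\begin{proof}
Since $X\cup\{\emptyset\}$ is closed in $2^G$, it suffices to show for each $g=(x,h)$ that $\mu_i(e_g)=1_{\xi_\omega}(g)$ eventually. If $h\in\omega$, this holds once $h\in F_i$. If $h\notin\omega$ and $h\in F^\sharp$ for some $F\subseteq\omega$, it holds once $h\in F_i'$. In the remaining case, $e_g$ has infinitely many mutually orthogonal $L_{F_i}$-translates, so $\mu_i(e_g)=0$.
\end{proof}

\begin{lemma}\label{lem:Y}
We have $\omega\in Y$ if and only if $\xi_\omega\in X$. Every $\xi\in X$ has the same $N$-orbit closure as some $\xi_\omega$ with $\omega\in Y$.
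\end{lemma}
\begin{proof}
By density of the points $(b,a)P^{-1}$, we have $e_{F,F'}\neq0$ if and only if $U(F,F')$ contains some $aM^{-1}$. So $\xi_\omega\in X$ implies $\omega\in Y$. Conversely, if $\omega\in Y\cap U(F,F')$, then the support of $e_{F,F'}$ is non-empty and compact, so it carries an $L_F$-invariant probability measure, and Lemma~\ref{lem:conc} applies.

Given $\xi\in X$, put $\omega:=\{h:\xi(h)\neq\emptyset\}$, and choose $x_F\in\bigcap_{h\in F}\xi(h)$ for $F\subseteq\omega$. Then $-x_F+\xi\to\xi_\omega$ and $x_F+\xi_\omega\to\xi$ as $F$ increases.
\end{proof}

\section{A family of irreducible representations}\label{sec:reps}

\subsection{The construction}
Let $H$ act on $\widehat N$ by $(h\chi)(x)=\chi(h^{-1}x)$, and on the product space $Z=Y\times\widehat N\times\widehat H$ by $h(\omega,\chi,\theta)=(h\omega,h\chi,\theta)$. Write $H_\omega:=\{k\in H:k\omega=\omega\}$. The stabilizer of $\xi_\omega$ in $G$ is $L_\omega\rtimes H_\omega$. For $\chi\in\widehat N$ and $F\subseteq\omega$, we need three subgroups of $H_\omega$:
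\begin{align*}
S(\omega,\chi)&:=\{k\in H_\omega:k\chi=\chi\text{ on }L_\omega\},\\
S_F(\omega,\chi)&:=\{k\in H_\omega:kL_F=L_F\text{ and }k\chi=\chi\text{ on }L_F\},\\
T(\omega,\chi)&:=\{k\in H_\omega:(k-1)L_F\subseteq L_\omega\cap\ker\chi\text{ for some }F\subseteq\omega\}.
\end{align*}
The last two are contained in the first, which preserves $L_\omega\cap\ker\chi$; this shows that $T(\omega,\chi)$ is a group. Each $k\in T(\omega,\chi)$ satisfies $kL_F=L_F$ for all sufficiently large $F\subseteq\omega$.

Fix $z=(\omega,\chi,\theta)\in Z$. The set
\[
\Omega(\omega,\chi):=\{(h\omega,h\rho):h\in H,\ \rho\in\chi L_\omega^\perp\}\subseteq Y\times\widehat N
\]
is the disjoint union of the \emph{pieces} $\{h\omega\}\times(h\chi)L_{h\omega}^\perp$ for $h\in H/S(\omega,\chi)$. Give each piece its Haar probability measure, and let $\mathcal H_z$ be the direct sum of the $L^2$-spaces of the pieces. On a piece over $\omega'$, the functions $\hat x:\rho\mapsto\rho(x)$ form an orthonormal basis as $x$ runs through representatives of $N/L_{\omega'}$. Define
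\begin{gather*}
\pi_z(f)\hat x=f(x+\xi_{\omega'})\hat x,\qquad
(\pi_z(u_n)\eta)(\omega',\rho)=\rho(n)\eta(\omega',\rho),\\
(\pi_z(u_k)\eta)(\omega',\rho)=\theta(k)\eta(k^{-1}\omega',k^{-1}\rho).
\end{gather*}
Here $u_n$ sends $\hat x$ to $\widehat{n+x}$, and $u_k$ sends $\hat x$ to $\theta(k)\widehat{kx}$ on the translated piece. So the formulas are covariant and define a representation $\pi_z$ of $\A$. Put
\[
J_z:=\ker\pi_z .
\]
The indicator function $\eta_z$ of the piece $\{\omega\}\times\chi L_\omega^\perp$ is cyclic, and its vector state is
\[
\varphi_z(fu_{(n,k)})=\begin{cases}f(\xi_\omega)\chi(n)\theta(k)&\text{if }n\in L_\omega\text{ and }k\in S(\omega,\chi),\\0&\text{otherwise.}\end{cases}
\]
In particular, an ideal lies in $J_z$ if and only if $\varphi_z$ vanishes on it. We also note that
\begin{equation}\label{eq:range}
e_{F,F'}(x+\xi_{\omega'})=1\iff\omega'\in U(F,F')\text{ and }x\in L_F .
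\end{equation}

\begin{lemma}\label{lem:states}
Let $\psi$ be a state on $\A$ with $\psi(f)=f(\xi_\omega)$ for $f\in C_0(X)$ and $\psi(u_n)=\chi(n)$ for $n\in L_\omega$. Let $\nu$ be the probability measure on $\widehat H$ with $\psi(u_k)=\int\theta(k)\,d\nu(\theta)$. If $\psi$ vanishes on an ideal $I$, then $I\subseteq J_{(\omega,\chi,\theta)}$ for all $\theta\in\supp\nu$.

Moreover, each $\varphi_z$ is pure, and so is its restriction to $\B:=C_0(X)\rtimes N$.
\end{lemma}
\begin{proof}
The GNS vector $\eta$ of $\psi$ is an eigenvector for $C_0(X)$ and for $L_\omega$. For $g=(n,k)$, the algebra $C_0(X)$ acts on $u_g\eta$ by evaluation at $g\xi_\omega$. If $g\xi_\omega=\xi_\omega$, then $L_\omega$ acts on $u_g\eta$ by $k\chi$. Hence $u_g\eta\perp\eta$ unless $n\in L_\omega$ and $k\in S(\omega,\chi)$, and in that case $\psi(fu_g)=f(\xi_\omega)\chi(n)\psi(u_k)$. Therefore $\psi=\int\varphi_{(\omega,\chi,\theta)}\,d\nu(\theta)$. For positive $a\in I$, the continuous non-negative function $\theta\mapsto\varphi_{(\omega,\chi,\theta)}(a)$ has integral zero, so it vanishes on $\supp\nu$.

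If $\varphi_z$ is a proper convex combination of two states, then by extremality both agree with $\varphi_z$ on $C_0(X)$, on $u_n$ for $n\in L_\omega$, and on $u_k$ for $k\in S(\omega,\chi)$. By the computation above, both equal $\varphi_z$. The same argument, restricted to $k=1$, applies to $\B$.
\end{proof}

\subsection{Redundancy and exhaustion}
Define an equivalence relation on $Z$ by
\[
(\omega,\chi,\theta)\approx(\omega,\chi',\theta')\iff\chi=\chi'\text{ on }L_\omega\ \text{ and }\ \theta=\theta'\text{ on }T(\omega,\chi).
\]
We call a subset of $Z$ \emph{stable} if it is $H$-invariant and a union of $\approx$-classes.

\begin{proposition}\label{prop:stable}
The primitive ideal $J_z$ is unchanged if $z$ is replaced by an $H$-translate or by an $\approx$-equivalent point.
\end{proposition}
\begin{proof}
We have $\varphi_{hz}=\varphi_z(u_h^*\,\cdot\,u_h)$, and $\varphi_z$ depends on $\chi$ only through $\chi|_{L_\omega}$. It remains to vary $\theta$. Put $T:=T(\omega,\chi)$. For $F\subseteq\omega$, let $\psi_F$ be the average of the states $\varphi_z(u_x^*\,\cdot\,u_x)$, $x\in L_F$, with respect to an invariant mean on $L_F$. It vanishes on $J_z$.

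Since $u_x^*u_ku_x=u_{((k-1)x,k)}$, we have $\psi_F(u_k)=\theta(k)$ for $k\in T$ and large $F$. We claim that $\psi_F(u_k)\neq0$ implies $k\in T$. Certainly $k\in S(\omega,\chi)$. Put $L':=\{x\in L_F:(k-1)x\in L_\omega\}$. The mean of $x\mapsto1_{L'}(x)\chi((k-1)x)$ is non-zero, so $[L_F:L']<\infty$ and $\chi$ is trivial on $(k-1)L'$. For each non-trivial coset $x+L'$ in $L_F$, choose $h\in\omega$ with $(k-1)x\notin hR$, and adjoin $h$ and $k^{-1}h$ to $F$. The resulting set $F_1\subseteq\omega$ satisfies $(k-1)L_{F_1}\subseteq hR$ for each of these $h$. Hence $L_{F_1}\subseteq L'$, and $k\in T$.

Let $\psi$ be a cluster point of $(\psi_F)_F$. It satisfies the hypotheses of Lemma~\ref{lem:states}, and $\psi(u_k)=1_T(k)\theta(k)$. So $\nu$ is the Haar measure on $\theta T^\perp$, and $J_z\subseteq J_{(\omega,\chi,\theta')}$ for all $\theta'\in\theta T^\perp$. Equality follows by symmetry.
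\end{proof}

\begin{proposition}\label{prop:exhaust}
Every ideal of $\A$ is an intersection of ideals $J_z$. If $R$ and $M$ are countable, then every primitive ideal of $\A$ is of the form $J_z$.
\end{proposition}
\begin{proof}
Let $J^0_{\omega,\chi}\in\Prim\B$ be the kernel of the GNS representation of $\varphi_z|_\B$. These ideals form an $\widehat N$-invariant family, and $J^0_{\omega,\chi}\cap C_0(X)$ consists of the functions vanishing on the $N$-orbit of $\xi_\omega$. By Lemmas~\ref{lem:Y} and~\ref{lem:dual}(2), every primitive ideal of $\B$, hence every ideal, is an intersection of ideals $J^0_{\omega,\chi}$.

Now $\A=\B\rtimes H$, and the $J_z$ form an $\widehat H$-invariant family. The vectors $\pi_z(u_h)\eta_z$ generate $\mathcal H_z$ under $\B$, so $J_z\cap\B=\bigcap_hhJ^0_{\omega,\chi}$. Every $H$-invariant ideal of $\B$ is therefore an intersection of ideals $J_z\cap\B$, and Lemma~\ref{lem:dual}(2) gives the first claim. In the countable case, use parts (4) and (3) of that lemma in place of part (2) at both steps.
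\end{proof}

\section{The primitive ideal space}\label{sec:main}

A \emph{test} for $z=(\omega,\chi,\theta)\in Z$ consists of an admissible pair $(F,F')$ with $\omega\in U(F,F')$, finite sets $E\subseteq L_\omega$ and $E'\subseteq T(\omega,\chi)$, and a number $\eps>0$. Tests are directed by enlarging the finite sets and decreasing $\eps$. A set $C\subseteq Z$ \emph{passes} the test if there are $(\omega',\chi',\theta')\in C$ and $\tau\in\widehat H$ such that
\begin{gather}
\omega'\in U(F,F'),\qquad|\chi'-\chi|<\eps\ \text{ on }E,\label{eq:test1}\\
\tau\in S_F(\omega',\chi')^\perp,\qquad|\theta'\tau-\theta|<\eps\ \text{ on }E'.\label{eq:test2}
\end{gather}
For an ideal $I$, put $Z(I):=\{z\in Z:I\subseteq J_z\}$.

\begin{theorem}\label{thm:main}
Let $M$ be a cancellative commutative monoid acting on an abelian group $R$ by injective endomorphisms.
\begin{enumerate}
\item For a stable set $C\subseteq Z$ and $z\in Z$, we have $\bigcap_{z'\in C}J_{z'}\subseteq J_z$ if and only if $C$ passes every test for $z$. It is enough that $C$ passes a cofinal family of tests.
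\item The map $I\mapsto Z(I)$ is an order-reversing bijection from the ideals of $C_\lambda^*(R\rtimes M)$ onto the stable sets that contain each point all of whose tests they pass.
\item If $R$ and $M$ are countable, then $z\mapsto J_z$ maps $Z$ onto $\Prim C_\lambda^*(R\rtimes M)$, so that \textup{(1)} describes the Jacobson topology completely.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (2) and (3) follow from (1) and Propositions~\ref{prop:stable} and~\ref{prop:exhaust}. To prove (1), put $I:=\bigcap_{z'\in C}J_{z'}$ and $T:=T(\omega,\chi)$.

\emph{Necessity.} Suppose that $C$ fails the test $(F,F',E,E',\eps)$. Let $D\subseteq T$ be given by Lemma~\ref{lem:unif} for $E'\subseteq T\subseteq H$ and $\eps$. Writing $|b|^2=b^*b$ and $q:=e_{F,F'}$, put
\[
a:=\eps^{-2}\sum_{n\in E}|(u_n-\chi(n))q|^2+\sum_{k\in D}|(u_k-\theta(k))q|^2 .
\]
Then $\varphi_z(a-q)=-1$. We show that $\pi_{z'}(a-q)\geq0$ for all $z'\in C$. Then $a-q$ is positive modulo $I$, so $I\not\subseteq J_z$.

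Let $z'=(\omega',\chi',\theta')\in C$, and suppress $\pi_{z'}$ from the notation. Since $a=qaq$, it suffices to prove $\langle a\eta,\eta\rangle\geq\|\eta\|^2$ when $\eta$ is a finite linear combination of basis vectors in the range of $q$. By \eqref{eq:range}, $\eta$ is supported on pieces over $U(F,F')$, and on each piece it is a function of $\rho|_{L_F}$.

Let $y=(\omega'',\rho)$ be a point with $\eta(y)\neq0$. Then $\omega''\in U(F,F')$, and $(\omega'',\rho,\theta')\in C$ by stability. As the test fails, either $|\rho(n)-\chi(n)|\geq\eps$ for some $n\in E$, or, by the choice of $D$, we have $|\theta'(k)-\theta(k)|\geq1$ for some $k\in D\cap S_F(\omega'',\rho)$. In the second case, $k^{-1}\rho=\rho$ on $L_F\supseteq L_{\omega''}$. So $k^{-1}y$ lies in the same piece as $y$, and $(u_k\eta)(y)=\theta'(k)\eta(y)$. In both cases,
\[
\eps^{-2}\sum_{n\in E}|(u_n\eta-\chi(n)\eta)(y)|^2+\sum_{k\in D}|(u_k\eta-\theta(k)\eta)(y)|^2\geq|\eta(y)|^2 .
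\]
Integration over $y$ gives the required inequality.

\emph{Sufficiency.} Suppose that $C$ passes a cofinal family of tests. Index the family by $i$, let $(F_i,F_i')$ be the admissible pairs, and let $z_i=(\omega_i,\chi_i,\theta_i)\in C$ and $\tau_i$ satisfy \eqref{eq:test1} and \eqref{eq:test2}. Put $\Sigma_i:=S_{F_i}(\omega_i,\chi_i)$. In $\mathcal H_{z_i}$, the vectors $v_x:=\overline{\chi_i(x)}u_x\eta_{z_i}$ for $x\in L_{F_i}/L_{\omega_i}$ are well defined and orthonormal. They lie in the range of $e_{F_i,F_i'}$, and
\[
u_{(n,k)}v_x=\chi_i(n)\theta_i(k)v_{n+kx}\qquad(n\in L_{F_i},\ k\in\Sigma_i).
\]
The group $L_{F_i}\rtimes\Sigma_i$ is amenable, so its permutation representation on $\ell^2(L_{F_i}/L_{\omega_i})$ has a net of almost invariant unit vectors. A cluster point of the corresponding vector states is a state $\psi_i$ that vanishes on $I$ and satisfies
\[
\psi_i(e_{F_i,F_i'})=1,\qquad\psi_i(u_{(n,k)})=\chi_i(n)\theta_i(k)\quad(n\in L_{F_i},\ k\in\Sigma_i).
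\]
In particular, $\psi_i$ is invariant under conjugation by $L_{F_i}$.

If $k\notin H_{\omega_i}$, then $u_k$ moves the piece supporting the $v_x$, so $\psi_i(u_k)=0$. If $kL_{F_i}=L_{F_i}$ but $k\chi_i\neq\chi_i$ on $L_{F_i}$, then $u_k$ moves the GNS vector of $\psi_i$ to a different eigenspace of $L_{F_i}$, so again $\psi_i(u_k)=0$. Therefore
\[
\psi_i(u_k)=1_{\Sigma_i}(k)\,(\theta_i\tau_i)(k)\qquad\text{whenever }kL_{F_i}=L_{F_i}.
\]
For each $k\in T$, this applies for all large $i$.

Pass to a subnet along which $\psi_i\to\psi$ and $1_{\Sigma_i}\to1_\Sigma$ pointwise; here $\Sigma$ is a subgroup of $H$. By Lemma~\ref{lem:conc} and \eqref{eq:test1}, $\psi$ satisfies the hypotheses of Lemma~\ref{lem:states}. By \eqref{eq:test2}, $\psi(u_k)=1_\Sigma(k)\theta(k)$ for $k\in T$. So the image of $\nu$ in $\widehat T$ is the Haar measure of a coset containing $\theta|_T$. By compactness, some $\theta''\in\supp\nu$ agrees with $\theta$ on $T$. Then $I\subseteq J_{(\omega,\chi,\theta'')}=J_z$ by Proposition~\ref{prop:stable}.
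\end{proof}

Taking $\tau=1$ shows that each $Z(I)$ is closed in $Z$; that is, $z\mapsto J_z$ is continuous. We now determine the fibres of this map. Let $T_0(\omega,\chi)$ be the set of $k\in T(\omega,\chi)$ for which there is a test with the following property: whenever $(\omega',\chi')\in\Omega(\omega,\chi)$ satisfies \eqref{eq:test1}, $\chi'$ is trivial on $(k-1)L_F$. This property passes to all larger tests.

\begin{corollary}\label{cor:equal}
We have $J_{(\omega,\chi,\theta)}=J_{(\omega_1,\chi_1,\theta_1)}$ if and only if $\Omega(\omega,\chi)$ and $\Omega(\omega_1,\chi_1)$ have the same closure in $Y\times\widehat N$, and $\theta=\theta_1$ on $T_0(\omega,\chi)$.
\end{corollary}
\begin{proof}
With $T:=T(\omega,\chi)$, the smallest stable set containing $z=(\omega,\chi,\theta)$ is $C:=\Omega(\omega,\chi)\times\theta T^\perp$.

Suppose the ideals are equal. Given a finite set $D\subseteq N$, every large $F\subseteq\omega$ satisfies $D\cap L_F\subseteq L_\omega$. So Theorem~\ref{thm:main} provides $(\omega',\chi')\in\Omega(\omega_1,\chi_1)$ with $\omega'$ in any given neighbourhood of $\omega$ and $|\chi'-\chi|<1$ on $D\cap L_{\omega'}$. By Lemma~\ref{lem:unif}, $(\omega,\chi)$ lies in the closure of $\Omega(\omega_1,\chi_1)$. The same applies to every point of $\Omega(\omega,\chi)$, so the closures agree by symmetry. Conversely, if the closures agree, then $J_{(\omega_1,\chi_1,\theta_1)}=J_{(\omega,\chi,\theta_1)}$ by continuity.

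It remains to show that the stabilizer $\Theta$ of $J_z$ under the dual action has annihilator $T_0(\omega,\chi)$. It is a closed subgroup containing $T^\perp$, so we need only consider $k\in T$. Let $k\in T_0(\omega,\chi)$ and $\sigma\in\Theta$. Then $C$ passes all tests for $(\omega,\chi,\theta\sigma)$, and for large tests $k\in S_F(\omega',\chi')$. So \eqref{eq:test2} gives $\sigma(k)=1$.

If $k\notin T_0(\omega,\chi)$, then for each test there is $(\omega',\chi')\in\Omega(\omega,\chi)$ satisfying \eqref{eq:test1} with $k\notin S_F(\omega',\chi')$. Choose $\tau\in S_F(\omega',\chi')^\perp$ with $|\tau(k)-1|\geq1$, and let $\sigma$ be a cluster point of these characters. Then $C$ passes a cofinal family of tests for $(\omega,\chi,\theta\sigma)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:dual}(1), $\sigma\in\Theta$, while $\sigma(k)\neq1$.
\end{proof}

\section{Integral domains}\label{sec:domains}

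In this section, $R$ is an integral domain and $M\subseteq R^\times$ is any submonoid. Each $L_F$ is non-zero, so $T(\omega,\chi)$ is trivial whenever $L_\omega=0$. If $R$ is Noetherian, then for every non-empty $\omega\subseteq H$,
\begin{equation}\label{eq:mori}
L_\omega\neq0\quad\Longrightarrow\quad L_\omega=L_F\ \text{ for some }F\subseteq\omega .
\end{equation}
Indeed, for $0\neq d\in L_\omega$, the ideal $\sum_{h\in\omega}dh^{-1}R$ is generated by finitely many of the $dh^{-1}$. In this case, $T(\omega,\chi)$ is simply the stabilizer $S(\omega,\chi)$.

\begin{theorem}\label{thm:noeth}
Let $R$ be a Noetherian domain and $M\subseteq R^\times$ a submonoid. Then $I\mapsto Z(I)$ is an order-reversing bijection from the ideals of $C_\lambda^*(R\rtimes M)$ onto the closed stable subsets of $Y\times\widehat N\times\widehat H$. If $R$ is countable, then $\Prim C_\lambda^*(R\rtimes M)$ is the maximal $T_0$ quotient of the space $(Z/{\approx})/H$.
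\end{theorem}

Call $\omega\in Y$ \emph{bounded} if there are a neighbourhood $U$ of $\omega$ and $0\neq d\in N$ such that $d\in L_{h\omega}$ whenever $h\omega\in U$.

\begin{theorem}\label{thm:diag}
Let $R$ be any domain and $M\subseteq R^\times$ a submonoid. The ideal $J_{(\omega,\chi,\theta)}$ is independent of $(\chi,\theta)$ if and only if $\omega$ is not bounded; we then denote it by $J_\omega$. The ideals of $\A$ are determined by their intersections with $C_0(X)$ if and only if no point of $Y$ is bounded. In that case, $I\mapsto\{\omega:I\subseteq J_\omega\}$ is a bijection onto the closed $H$-invariant subsets of $Y$.
\end{theorem}

Both proofs rest on the following lemma.

\begin{lemma}\label{lem:closed}
Let $C\subseteq Z$ be closed and stable, and let $(\omega_i,\chi_i,\theta_i)$ be a net in $C$ with $\omega_i\to\omega\in Y$.
\begin{enumerate}
\item Suppose that $\chi_i\to\chi$ pointwise on $L_\omega$. Suppose also that for each $k\in T(\omega,\chi)$ and all large $i$, either $k\notin T(\omega_i,\chi_i)$ or $|\theta_i(k)-\theta(k)|<1$. Then $(\omega,\chi,\theta)\in C$.
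\item If each non-zero element of $L_\omega$ eventually lies outside $L_{\omega_i}$, then $\{\omega\}\times\widehat N\times\widehat H\subseteq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): By Lemma~\ref{lem:unif}, after passing to a subnet and multiplying $\theta_i$ by an element of $T(\omega_i,\chi_i)^\perp$, we may assume that $\theta_i\to\theta$ on $T(\omega,\chi)$. Since $\widehat N\times\widehat H$ is compact, a further subnet converges to a point $\approx$-equivalent to $(\omega,\chi,\theta)$.

(2): Let $\rho\in\widehat N$. By Lemma~\ref{lem:unif}, we can pass to a subnet and multiply $\chi_i$ by an element of $L_{\omega_i}^\perp$ so that $\chi_i\to\rho$ on $L_\omega$. By compactness and stability, $(\omega,\rho,\theta_\rho)\in C$ for some $\theta_\rho$. If $L_\omega=0$, we are done, since $T(\omega,\rho)$ is trivial.

Otherwise, the hypothesis shows that $R$ is not a field, so $R$ is infinite. For $k\neq1$, the group $(k-1)L_\omega$ is then infinite, and its annihilator is closed and nowhere dense in $\widehat N$. So each $\chi$ is the limit of a net $(\rho_j)$ such that every $k\neq1$ eventually lies outside $T(\omega,\rho_j)$. Now apply (1) to the net $(\omega,\rho_j,\theta_{\rho_j})$.
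\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noeth}]
Let $C$ be closed and stable, and suppose that it passes all tests for $z=(\omega,\chi,\theta)$. By Theorem~\ref{thm:main}, both assertions follow once we show $z\in C$. Choose $F_i$, $(\omega_i,\chi_i,\theta_i)\in C$, and $\tau_i$ as in the proof of that theorem. If $L:=L_\omega$ is zero, Lemma~\ref{lem:closed}(2) applies. Otherwise, fix $F\subseteq\omega$ with $L_F=L$, and restrict to tests with $F_i\supseteq F$, so that $L_{F_i}=L$.

Put $\Lambda_i:=\{k\in H:kL=L,\ k\chi_i=\chi_i\text{ on }L\}$. Then $\tau_i\in(H_{\omega_i}\cap\Lambda_i)^\perp=H_{\omega_i}^\perp\Lambda_i^\perp$. By stability, the factor in $H_{\omega_i}^\perp$ can be absorbed into $\theta_i$. Hence, for each $k\in T(\omega,\chi)$ and all large $i$,
\begin{equation}\label{eq:Lambda}
k\in\Lambda_i\quad\Longrightarrow\quad|\theta_i(k)-\theta(k)|<1 .
\end{equation}
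Since $C$ is closed, \eqref{eq:trunc} now allows us to replace $\omega_i$ by $\omega_i\cap F_i^\sharp=\omega_i\cap F^\sharp$.

If Lemma~\ref{lem:closed}(2) applies to the new net, we are done. If not, then after passing to a subnet, $L':=\bigcap_iL_{\omega_i}$ is non-zero. By \eqref{eq:mori}, applied to $\bigcup_i\omega_i\subseteq F^\sharp$, the index $[L:L']$ is finite. Fix $k\in T(\omega,\chi)$. The characters $x\mapsto\chi_i((k-1)x)$ of $L$ converge to $1$, and whenever $k\in T(\omega_i,\chi_i)$ they factor through the finite group $L/L'$. So, for large $i$, $k\in T(\omega_i,\chi_i)$ implies $k\in\Lambda_i$. By \eqref{eq:Lambda} and Lemma~\ref{lem:closed}(1), $z\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Suppose that $\omega$ is not bounded. Each $L_{h\omega}$ is an $R$-module, and finitely many non-zero elements of $N$ have a common non-zero $R$-multiple. So there is a net $h_i\omega\to\omega$ such that each non-zero element of $N$ eventually lies outside $L_{h_i\omega}$. For $z$ over $\omega$, apply Lemma~\ref{lem:closed}(2) to $Z(J_z)$ and the net $h_iz$. This gives $J_z\subseteq J_{z'}$ for all $z,z'$ over $\omega$.

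If $\omega$ is bounded, with $U=U(F,F')$, then $(u_d-1)e_{F,F'}$ lies in $J_{(\omega,1,1)}$ by \eqref{eq:range}. It does not lie in $J_{(\omega,\chi,1)}$ when $\chi(d)\neq1$. These two ideals have the same intersection with $C_0(X)$.

Finally, suppose that no point is bounded. Then each $Z(I)$ has the form $Q\times\widehat N\times\widehat H$ with $Q\subseteq Y$ closed and invariant. Every such set occurs, by Theorem~\ref{thm:main}(2) and \eqref{eq:test1}. By \eqref{eq:range},
\begin{equation}\label{eq:member}
e_{F,F'}\in J_\omega\iff H\omega\cap U(F,F')=\emptyset .
\end{equation}
So $e_{F,F'}\in I$ if and only if $Q\cap U(F,F')=\emptyset$, and $I\cap C_0(X)$ determines $Q$.
\end{proof}

\begin{remark}
Bounded points are common. Let $R$ be an order, let $M$ be finitely generated, and let $F'$ be the set of generators that are not invertible in $M$. The only translate of $M^{-1}$ in $U(\{1\},F')$ is $M^{-1}$ itself, so $M^{-1}$ is bounded.
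\end{remark}

\begin{remark}
Theorem~\ref{thm:noeth} is false for general domains, so the character $\tau$ in \eqref{eq:test2} cannot be omitted. Let $N=\mathbb Q[x]_{(x)}$ and $R=\mathbb Z+xN$, and let $M$ be generated by the positive integers and $k^{\pm1}$, where $k:=1+x$. For rational $r>0$, put $\chi_r(f):=\exp(2\pi if'(0)/r)$. Let $C$ consist of the points $(\omega,\chi,\theta)$ with $\theta(k)=1$ such that either $\chi|_{xN}=1$, or $\omega=rM^{-1}$ and $\chi|_{xN}=\chi_r|_{xN}$ for some $r$.

At each point of $C$ we have $xN\subseteq L_\omega$ and $k\in T(\omega,\chi)$, so $C$ is stable. It is closed, because if $r_iM^{-1}$ converges in $Y$, then a subnet of $(r_i)$ is constant or tends to infinity. However, as $p$ runs through the primes, $(pM^{-1},\chi_p)\to(M^{-1},1)$, and $S_F(pM^{-1},\chi_p)\subseteq\langle k^p\rangle$ for $F\subseteq M^{-1}$. By Lemma~\ref{lem:unif}, $C$ passes all tests for $(M^{-1},1,\theta)$, for every $\theta$. So $C$ is not of the form $Z(I)$.
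\end{remark}

\section{Orders and congruence monoids}\label{sec:orders}

Let $K$ be a number field with ring of integers $\OO$, and let $\m$ be a non-zero ideal of $\OO$. Let $\mathcal E$ be the product of one copy of $\{\pm1\}$ for each real embedding of $K$. For $a\in\OO^\times$, let $[a]\in\mathcal E\times\OO/\m$ record the signs and the residue of $a$. For any multiplicative \emph{submonoid} $\Gamma\subseteq\mathcal E\times\OO/\m$, put
\[
M:=\{a\in\OO^\times:[a]\in\Gamma\}.
\]
This is a congruence monoid in the sense of \cite{GHK}; the monoids of \cite{Bru} are those for which $\Gamma$ is a group. Let $R$ be any order of $K$ containing $M$. For every order $R$, the case $M=R^\times$ is included: take $\m$ to be the conductor and $\Gamma=\mathcal E\times R/\m$.

Let $\PP_M$ be the set of non-zero primes of $\OO$ that meet $M$. It contains all primes not dividing $\m$. For $\p\in\PP_M$, choose a generator $t_\p$ of a positive power of $\p$ whose signs, and whose residue modulo the prime-to-$\p$ part of $\m$, are those of an invertible element of $\Gamma$. This is possible because ray class groups are finite. Let $q_\p$ be the projection of $\ell^2(R\rtimes M)$ onto $\ell^2(R\times(M\setminus t_\p M))$. When $t_\p\in M$,
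\[
q_\p=1-\sum_{x\in R/t_\p R}\lambda_{(x,t_\p)}\lambda_{(x,t_\p)}^* ,
\]
which is the projection used in \cite{Bru}. The power-cofinite topology on $2^{\PP_M}$ has as a base the sets $\{A:A\cap\mathcal F=\emptyset\}$ for finite $\mathcal F\subseteq\PP_M$.

\begin{theorem}\label{thm:orders}
Each $q_\p$ lies in $C_\lambda^*(R\rtimes M)$. For $A\subseteq\PP_M$, the ideal $I_A$ generated by $\{q_\p:\p\in A\}$ is primitive, and $A\mapsto I_A$ is an order-preserving homeomorphism from $2^{\PP_M}$ onto $\Prim C_\lambda^*(R\rtimes M)$.
\end{theorem}

For $M=R^\times$, the primitive ideals are thus indexed by sets of primes of the maximal order, rather than of $R$. The adelic part of the proof adapts an argument of Laca and Raeburn \cite{LR}, also used in \cite{EL,Bru}.

\begin{proof}
Here $Y$ carries the product topology. Let $\mathbb A_f$ be the ring of finite adeles of $K$ and $\widehat\OO$ the subring of integral adeles. By strong approximation, and because every coset of a non-zero fractional ideal contains elements of every signature, $K^\times$ is dense in $\mathbb A:=\mathcal E\times\mathbb A_f$. The set $\overline M:=\{a\in\mathcal E\times\widehat\OO:[a]\in\Gamma\}$ is compact and open, and $\overline M\cap K^\times=M$ is dense in it.

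Write $\mathbb A=\mathbb A_0\times\mathbb A_M$, where $\mathbb A_M$ comprises the coordinates in $\PP_M$. The projection $W$ of $\overline M$ to $\mathbb A_0$ is a closed submonoid of the compact group $\mathcal E\times\prod_{\p\notin\PP_M}\OO_\p^*$, hence a group. We claim that
\[
\widetilde Y:=H\overline M=W\times\mathbb A_M .
\]
The inclusion $\subseteq$ is clear. Given $a\in W\times\mathbb A_M$, choose $m_1\in M$ with the same signs as $a$ and the same residues at the primes outside $\PP_M$. Choose $m\in M$ in every prime of $\PP_M$ that divides $\m$ or at which $a$ is not integral. For large $n$, the element $m^na$ is integral and $[m^na]=[m^nm_1]\in\Gamma$. This proves the claim. It follows that $t_\p\in K^\times\cap\widetilde Y=H$, and hence $q_\p=e_{\{1\},\{t_\p\}}\in C_\lambda^*(R\rtimes M)$.

Define $\kappa(a):=\{h\in H:a\in h\overline M\}$ for $a\in\widetilde Y$. This map is continuous and equivariant, and $\kappa(h)=hM^{-1}$ on the dense subset $H$. So $\kappa$ takes values in $Y$, and it maps the compact set $h\overline M=\kappa^{-1}(\{\omega:h\in\omega\})$ onto $\{\omega\in Y:h\in\omega\}$. Therefore $\kappa:\widetilde Y\to Y$ is a quotient map.

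For large $n$, the integers $h_n:=1+n!$ lie in $M$, and $h_n\to1$ in $\mathbb A$. Hence $h_n\omega\to\omega$ for every $\omega\in Y$. Since $L_\omega$ lies in a lattice, no non-zero element belongs to infinitely many $h_nL_\omega$. Thus no point of $Y$ is bounded.

Put $\zeta(a):=\{\p\in\PP_M:a_\p=0\}$. If $a\in\overline M$ and $a_\p=0$, then $t_\p^{-1}a\in\overline M$ by the choice of $t_\p$. If $a_\p\neq0$, then the $\p$-adic valuation is bounded above on $\kappa(a)$. Consequently,
\begin{equation}\label{eq:zeta}
\p\in\zeta(a)\iff t_\p\kappa(a)\subseteq\kappa(a),
\end{equation}
and $\zeta$ factors through $\kappa$. The map $\zeta:\widetilde Y\to2^{\PP_M}$ is continuous and surjective. It is also open, since it sends a basic open set $V_0\times\prod_\p V_\p$ onto $\{A:0\in V_\p\text{ for all }\p\in A\}$.

If $\zeta(a)\subseteq\zeta(b)$, then $\widetilde Ya$ contains every element obtained from $b$ by replacing all but finitely many of its $\PP_M$-coordinates by zero. These elements converge to $b$, and $H$ is dense in $\widetilde Y$, so $b\in\overline{Ha}$. Hence the closed invariant subsets of $\widetilde Y$ are exactly the preimages under $\zeta$ of the closed subsets of $2^{\PP_M}$, and they correspond under $\kappa$ to the closed invariant subsets of $Y$.

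By Theorems~\ref{thm:diag} and~\ref{thm:main}(3), the rule $\zeta(a)\mapsto J_{\kappa(a)}$ is a well-defined order-preserving homeomorphism $A\mapsto J_A$ onto the primitive ideal space. By \eqref{eq:member} and \eqref{eq:zeta}, $q_\p\in J_B$ if and only if $\p\in B$. Therefore $I_A=\bigcap_{B\supseteq A}J_B=J_A$.
\end{proof}

This yields a faithfulness criterion which, unlike \cite[Theorem~6.1]{Bru}, does not refer to ideal classes.

\begin{corollary}
A representation $\pi$ of $C_\lambda^*(R\rtimes M)$ is faithful if and only if $\pi(\prod_{\p\in\mathcal F}q_\p)\neq0$ for every finite set $\mathcal F\subseteq\PP_M$.
\end{corollary}
\begin{proof}
These products fix $\delta_{(0,1)}$, so they are non-zero. If $\ker\pi\neq0$, then the closed set $\{A:\ker\pi\subseteq I_A\}$ misses a basic open set $\{A:A\cap\mathcal F=\emptyset\}$. So every primitive ideal containing $\ker\pi$ contains $\prod_{\p\in\mathcal F}q_\p$.
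\end{proof}

\section{Non-normal rings of higher dimension}\label{sec:poly}

Let $\widetilde R$ be $\mathbb Z[x_1,\dots,x_d]$ with $d\geq1$, or $\mathbb F_q[x_1,\dots,x_d]$ with $d\geq2$. By \cite[Theorem~1.2]{Li2}, the algebra $C_\lambda^*(\widetilde R\rtimes\widetilde R^\times)$ is simple. Let $R\subseteq\widetilde R$ be a unital subring of finite index. Its conductor $\cc$, the largest ideal of $\widetilde R$ contained in $R$, also has finite index. For $b\in\widetilde R$, the set $(R:b):=\{s\in\widetilde R:sb\in R\}$ depends only on $b+\cc$. Define a preorder on $\widetilde R/\cc$ by
\[
b\preceq c\iff(R:c)=(R:tb)\ \text{ for some }t\in\widetilde R .
\]

\begin{theorem}\label{thm:poly}
The primitive ideals of $C_\lambda^*(R\rtimes R^\times)$, ordered by inclusion, form the finite partially ordered set associated with $(\widetilde R/\cc,\preceq)$.
\end{theorem}
\begin{proof}
Here $M=R^\times$, and $H$ is the multiplicative group of the fraction field. By unique factorization, $\bigcap_{h\in F}h\widetilde R=\ell\widetilde R$ for some $\ell\in H$, and $\ell\cc\subseteq L_F\subseteq\ell\widetilde R$. Proper principal ideals of $\widetilde R$ have infinite index, so
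\[
F^\sharp=\ell\,\Xi,\qquad\text{where }\Xi:=\{s^{-1}:s\in\widetilde R^\times\}.
\]
By prime avoidance, $\cc$ contains two coprime non-zero elements. Their inverses form a set $F_0$ with $F_0^\sharp=\Xi$. For $b\in\widetilde R^\times$, put
\[
\omega_b:=bM^{-1}\cap\Xi=\{s^{-1}:0\neq s\in(R:b)\}.
\]
There are finitely many such sets. They contain $F_0$, and they lie in $Y$ by \eqref{eq:trunc}.

Suppose that $\omega\in Y$ contains a set $F$ with $F^\sharp=\Xi$. On each finite subset of $\Xi$, the set $\omega$ agrees with some $aM^{-1}$ where $a\in L_F\subseteq\widetilde R$, and so with $\omega_a$. By finiteness, there is $b$ with $\omega\cap\Xi=\omega_b$, and then
\begin{equation}\label{eq:poly}
t\omega\cap\Xi=\omega_{tb}\qquad\text{for all }t\in\widetilde R^\times .
\end{equation}

Now let $\omega\in Y\cap U(F,F')$ be arbitrary, and apply this to $\ell^{-1}\omega$. For a non-constant $t\in1+\cc$, \eqref{eq:poly} gives $t^n\omega\in U(F,F')$ for all $n\geq0$, while $\bigcap_nt^nL_\omega=0$. So no point is bounded. Also, $\omega\cap F^\sharp=\ell\omega_b$ lies in $U(F,F')\cap\overline{\{\omega\}}$ by \eqref{eq:trunc}. As there are only finitely many $\omega_b$, one of them works for a base of neighbourhoods of $\omega$, and then $\overline{H\omega}=\overline{H\omega_b}$.

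By Theorems~\ref{thm:diag} and~\ref{thm:main}(3), it remains to show that $\omega_c\in\overline{H\omega_b}$ if and only if $b\preceq c$. If $b\preceq c$, then $\omega_c=\omega_{tb}$ for some $t\neq0$, and $\omega_{tb}=t\omega_b\cap\Xi\in\overline{\{t\omega_b\}}$. Conversely, choose a neighbourhood $U(F,F')$ of $\omega_c$ with $F\supseteq F_0$ that contains no other $\omega_{c'}$. If it contains $t\omega_b$ with $t\in H$, then $t^{-1}F_0\subseteq\Xi$, so $t\in\widetilde R$. It then contains $t\omega_b\cap\Xi=\omega_{tb}$, and so $\omega_{tb}=\omega_c$.
\end{proof}

\begin{corollary}
Let $n\geq2$ and $R=\mathbb F_q+(x^n,y)\subseteq\mathbb F_q[x,y]$. Then $C_\lambda^*(R\rtimes R^\times)$ has exactly $n+1$ primitive ideals, and they form a chain.
\end{corollary}
\begin{proof}
Here $\widetilde R/\cc=\mathbb F_q[x]/(x^n)$. Each $b$ in this ring is a unit multiple of $x^j$ for a unique $j=j(b)\in\{0,\dots,n\}$. The largest ideal of $\widetilde R$ contained in $(R:b)$ is $(x^{n-j},y)$, so $(R:b)$ determines $j(b)$. Hence $b\preceq c$ if and only if $j(b)\leq j(c)$.
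\end{proof}

\end{document}
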